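\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\cX{{\cal X}}
\def\cA{{\cal A}}
\def\cC{{\cal C}}
\def\cD{{\cal D}}
\def\cF{{\cal F}}
\def\cU{{\cal U}}
\def\tX{\widetilde{\cal X}}
\def\tx{\tilde x}
\def\ty{\tilde y}
\def\Conf{{\rm Conf}}
\def\eps{\varepsilon}

\begin{document}
\begin{center}
{\bf \Large Topological confinement of vicious walkers in the plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent{\bf Abstract.}
Vicious walkers on the line keep their order. In the plane the role of the order is played by the braid of the trajectories. We study $N$ planar random walk loops of duration $T$ at density one, conditioned on their braid being trivial up to order $k$. For $k=1$ this means that all mutual winding numbers vanish. For every $k$ we prove that minus the logarithm of the probability of this event is of exact order $NT^{k/(k+1)}(\log T)^{1/(k+1)}$. We also prove that two walkers which start from the same site are at a distance of exact order $(T/\log T)^{1/(2k+2)}$ at time $T/2$. A typical walker obeys a functional central limit theorem until it reaches this distance, and it is subdiffusive on the time scale $T$. For $k=1$ its wandering exponent is exactly $1/4$. All estimates are uniform in the number of walkers.
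\end{small}

\section{Introduction}

Fisher's vicious walkers \cite{Fis84} are random walks on the line which are conditioned to keep their order. They describe lines that cannot cross, such as domain walls on a surface. Katori and Tanemura \cite{KT03} showed that for a fixed number of walkers this conditioning respects the diffusive scale, and they identified the limit as a system of nonintersecting Brownian motions. This paper concerns the corresponding problem in the plane, for a positive density of walkers. The trajectories are now directed polymers, or flux lines, in three-dimensional space. Such lines can change places without crossing, but they cannot change the braid that they form. The planar form of the nonintersecting condition is therefore that this braid is trivial.

The effect of topological conditions on a dense system of polymers has been discussed since the work of Edwards \cite{Edw67}. For directed polymers of length $T$, heuristic arguments predict a wandering distance $T^{1/4}$ in place of $T^{1/2}$. In simulations of a quasi-two-dimensional model with trivial braid, Serna, Bunin and Nahum \cite{SBN15} found instead a power of $\log T$. We know of no earlier proof that a topological condition makes such a melt subdiffusive.

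We impose the condition one order at a time, by requiring that the braid lie in the $(k+1)$-st term of the lower central series of the pure braid group. For $k=1$ all mutual winding numbers vanish, which is the condition used by Edwards. For $k=2$ Borromean braiding of three strands is excluded as well. Only the trivial braid satisfies the condition for every $k$. We determine the order of magnitude of the logarithm of its probability. We show that two walkers which start from the same site are, at time $T/2$, at a distance of exact order
$$
\left(\frac{T}{\log T}\right)^{1/(2k+2)} .
$$
Below this distance a typical walker is Brownian. Under the diffusion scaling of \cite{KT03} it does not move at all. For $k=1$ we prove that the displacement of a single walker is $T^{1/4}$ up to a factor $(\log T)^{\pm1/4}$. Thus the predicted exponent is correct for winding numbers, and each further order gives a smaller exponent for the separation of neighbours. These exponents tend to zero as $k\to\infty$.

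No determinantal formula is available here. In its place we take the Fourier transform in the invariants of top order. This attaches to every set of $k+1$ walkers a random phase, which has a positive joint law with the configurations at times $0$ and $T/2$. We prove that the phase is close to $1$ when the walkers are near each other, and nearly uniform when they are far apart. The phases do not depend on time, so walkers which start together must stay together.

\section{Statement of Results}
\subsection{Walkers with trivial braiding up to order $k$}

Let $V=\{1,\dots,n\}^2$, $N=n^2$ and $\cX=V^N$. We write $|\cdot|$ for the maximum norm in the plane. Under $P_x$, $x\in\cX$, the process $S(t)=(S_1(t),\dots,S_N(t))$ consists of independent continuous time random walks on $V$ started from $x$. Each of them crosses every edge at its current site at rate $1/2$. We write $x\sim x'$ if the two configurations differ by one jump.

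To decide how the walkers pass each other, we draw the $i$-th walker at $S_i(t)+(o_i,o_i)$, where $o_i=i/(N+1)$, and we draw jumps as straight segments. A walker which jumps horizontally has an ordinate different from those of all the others, and similarly for vertical jumps. Hence every path in the graph $\cX$ defines a path in the space $\Conf_N$ of $N$ distinct labelled points of $\R^2$. A closed path defines, up to conjugation, an element of the pure braid group $\Gamma=\pi_1(\Conf_N)$.

Put $\gamma_1=\Gamma$ and $\gamma_{l+1}=[\gamma_l,\Gamma]$. We fix $k\ge1$ and consider the event
$$
\cU=\{S(T)=S(0),\ \mbox{and the braid of $(S(t))_{0\le t\le T}$ lies in $\gamma_{k+1}$}\}.
$$
We put
\begin{equation}
Z_T^0=\sum_{x\in\cX}P_x(S(T)=x),\qquad
Z_T=\sum_{x\in\cX}P_x(\cU),\qquad
Q=\frac1{Z_T}\sum_{x\in\cX}P_x(\,\cdot\,\cap\cU).
\end{equation}
Thus $Q$ is the law of $N$ independent random walk loops conditioned on $\cU$, an event of probability $Z_T/Z_T^0$. It is invariant under cyclic shifts of time. We keep writing $Q$, and $E$ for its expectation, when further random variables are added.

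Throughout the paper $T$ is large and $n\ge\sqrt T$ is arbitrary. The positive constants $c,C$ depend only on $k$. All thresholds and error terms are uniform in $n$.

A {\it tuple} is a set of $k+1$ labels. Let $L=\gamma_k/\gamma_{k+1}$. For a tuple $I=\{i_0<\dots<i_k\}$ let $z_I\in L$ be the class of the commutator
$$
[\cdots[[\beta_1,\beta_2],\beta_3],\dots,\beta_k].
$$
Here $\beta_a$ is any pure braid in which the strands $i_0$ and $i_a$ have winding number one and all other mutual winding numbers vanish. For $k=1$ the commutator is $\beta_1$ itself. The class does not depend on these choices, nor on the base point. The following lemma contains what we need to know about braids. It is derived in Section 4 from a theorem of Falk and Randell.

\begin{lem}\label{lem:braid}
{\rm (i)} The group $L$ is free abelian of finite rank. For each tuple $I$ there is a homomorphism $\mu_I:L\to\Z$ such that $\mu_I(z_I)\ne0$ and $\mu_I(z_J)=0$ for $J\ne I$.

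\noindent{\rm (ii)} Suppose that a closed path has its braid in $\gamma_k$, and that a fixed straight line divides the walkers of $I$ into two nonempty groups during the whole path. Then $\mu_I$ vanishes on the class of this braid.

\noindent{\rm (iii)} Consider the paths of $m\ge k+1$ of the walkers, with given end points, in which each walker makes at most $h\ge2$ jumps. Identify two paths if together they form a closed path whose braid lies in the term $\gamma_{k+1}$ of the $m$-strand group. Then there are at most $h^{Cm^{k+1}}$ classes.
\end{lem}

We put
\begin{equation}
M=\left(\frac{T}{\log T}\right)^{1/(k+1)},\qquad\mbox{so that}\quad \frac TM=M^k\log T .
\end{equation}
Let $\iota$ be a uniformly chosen label. Let $\cC$ be the event that some other walker starts from the site $S_\iota(0)$. On $\cC$, let $\kappa$ be chosen uniformly among these other walkers. Our first theorem gives the cost of the condition and the distance at which it confines the walkers.

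\begin{thm}\label{thm:cage}
{\rm (i)} For all sufficiently large $T$,
\begin{equation}
\exp\{-CNT/M\}\le Z_T/Z_T^0\le\exp\{-cNT/M\}.
\end{equation}
{\rm (ii)} For all sufficiently large $T$ we have $Q(\cC)\ge c$. For every $\eta>0$ there are $K$ and $T_0$, depending only on $k$ and $\eta$, such that for $T\ge T_0$
\begin{equation}
Q\Big(K^{-1}\sqrt M\le|S_\iota(T/2)-S_\kappa(T/2)|\le K\sqrt M\ \Big|\ \cC\Big)\ge1-\eta .
\end{equation}
\end{thm}

\subsection{Motion of a single walker}

The second theorem describes the path of the walker $\iota$.

\begin{thm}\label{thm:one}
{\rm (i)} Let $t=t(T)$ satisfy $t\to\infty$ and $t/M\to0$ as $T\to\infty$. Then under $Q$ the process
$$
t^{-1/2}\big(S_\iota(ts)-S_\iota(0)\big),\qquad s\in[0,1],
$$
converges weakly to the standard planar Brownian motion.

\noindent{\rm (ii)} For every $\eta>0$ there are $K$ and $T_0$, depending only on $k$ and $\eta$, such that for $T\ge T_0$
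\begin{align}
Q\big(|S_\iota(T/2)-S_\iota(0)|<K^{-1}\sqrt M\,\big)&\le\eta,\label{eq:low}\\
\sup_{0\le t\le T}Q\big(|S_\iota(t)-S_\iota(0)|>K\sqrt{T/M}\,\big)&\le\eta.\label{eq:up}
\end{align}
\end{thm}

For $k=1$ the two bounds have the same exponent.

\begin{cor}\label{cor:wind}
Condition the walkers on the vanishing of all mutual winding numbers. For every $\eta>0$ there is $K$ such that, for all sufficiently large $T$, with probability at least $1-\eta$
$$
K^{-1}\left(\frac T{\log T}\right)^{1/4}\le|S_\iota(T/2)-S_\iota(0)|\le K(T\log T)^{1/4}.
$$
\end{cor}

\subsection{Remarks}

\noindent(i)
On the line, limit theorems of the type of \cite{KT03} were extended to general steps by Eichelsbacher and K\"onig \cite{EK08} and by Denisov and Wachtel \cite{DW10}. A slowly growing number of walkers was treated by Denisov, FitzGerald and Wachtel \cite{DFW24}. These works compare the walks with Dyson's Brownian motions. In the present problem the diffusive limit is degenerate by (\ref{eq:up}).

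\vskip2mm\noindent(ii)
The value of $M$ can be guessed as follows. Keeping a walker in a bundle of $m$ walkers costs $T/m$. Setting the invariants of the bundle to zero costs $m^k\log T$ for each of its members. The two terms balance at $m=M$. For $k=1$ this is a directed version of the Flory argument of Cates and Deutsch \cite{CD86}. The main work below is to show that no other strategy is cheaper and that the walkers are really confined.

\vskip2mm\noindent(iii)
A pure braid lies in $\gamma_{k+1}$ if and only if its Vassiliev invariants of order at most $k$ agree with those of the trivial braid \cite{Sta96,Pap02}. The intersection of all $\gamma_k$ is trivial \cite{FR88}. So Theorem \ref{thm:cage} (ii) shows that finitely many orders suffice to keep neighbours within distance $T^\eps$, for any $\eps>0$. This is consistent with the logarithmic law reported in \cite{SBN15}. See Fedotov, van der Hoek and Nechaev \cite{FHN26} for recent work on localization in the trivial sector.

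\vskip2mm\noindent(iv)
We do not prove that logarithmic law. Our constants depend on $k$, and we obtain no bound on the wandering when the braid is exactly trivial. For $k\ge2$ we determine the exponent of the separation of neighbours, but for the displacement of a single walker we only have the bounds $1/(2k+2)$ and $k/(2k+2)$. The proofs use the periodic boundary condition in time.

\vskip2mm\noindent(v)
Several of the tools are borrowed. The Fourier representation of winding constraints goes back to Edwards \cite{Edw67}; see Ferrari \cite{Fer04} for its reading as a gas of anyons. Lemma \ref{lem:conv} is a double commutator bound of the kind used by Dyson, Lieb and Simon \cite{DLS78}. Lemma \ref{lem:hardy} is a relative of the magnetic Hardy inequalities of Laptev and Weidl \cite{LW99} and of Lundholm and Solovej \cite{LS13}. Lemma \ref{lem:sample} is a two-block estimate in the sense of \cite{GPV88}. Lemma \ref{lem:far} starts from the IMS localization formula \cite{Sim83}.

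\section{Proof of Theorems}
\subsection{Dual variables}

For each integer $1\le r\le n$ we fix a partition of $\{1,\dots,n\}$ into intervals having between $r$ and $2r$ points. The products of two such intervals are called {\it $r$-cells}. There are at most $N/r^2$ of them. For a function $\varphi$ on $\cX$ we put $\cD(\varphi)=\sum(\varphi(x)-\varphi(x'))^2$, where the sum is over the edges $\{x,x'\}$ of $\cX$.

Let $G=\Gamma/\gamma_{k+1}$. Let $\tX$ be the covering graph of $\cX$, with deck group $G$, which is induced by the corresponding covering of $\Conf_N$. We write $\tx$ for a point over $x$. The subgroup $L$ is central in $G$. A closed path lifts to a path from $\tx$ to $z\tx$, $z\in L$, if and only if its braid lies in $\gamma_k$ and has class $z$. On $\ell^2(\tX)$ we consider the operator
$$
H\psi(\tx)=\frac12\sum_{\tx'\sim\tx}\big(\psi(\tx)-\psi(\tx')\big).
$$
The kernel $p_t$ of $e^{-tH}$ is the transition probability of the lifted walk.

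Let $\cA$ be the algebra of bounded operators on $\ell^2(\tX)$ which commute with $G$. It has the finite trace $\tau(A)=\sum_{x\in\cX}A(\tx,\tx)$. We have $\tau(1)=N^N$ and $\tau(e^{-TH})=Z_T$. We define the state
$$
\omega(A)=\tau(Ae^{-TH})/Z_T .
$$
We use Jensen's trace inequality \cite[Theorem 2.7]{HP03}. For finitely many self-adjoint $A_a,\chi_a\in\cA$ with $\sum_a\chi_a^2=1$, it states that
\begin{equation}\label{eq:jensen}
\tau\Big(\exp\sum_a\chi_aA_a\chi_a\Big)\le\sum_a\tau\big(\chi_ae^{A_a}\chi_a\big).
\end{equation}
Taking scalar $\chi_a$ we see that $A\mapsto\tau(e^A)$ is convex. So $\tau(e^{A+B})\ge\tau(e^A)+\tau(Be^A)$ for self-adjoint $A,B$. It follows that $\tau(e^A)$ is increasing in $A$. Replacing $B$ by $B-\omega(B)$ we also obtain
\begin{equation}\label{eq:PB}
\omega(B)\le\log\big(\tau(e^{-TH+B})/Z_T\big).
\end{equation}

Let $\Theta$ be the torus of characters of $L$, with Haar probability measure $d\theta$. The operators $U_z\psi(\tx)=\psi(z\tx)$, $z\in L$, are central unitaries of $\cA$. We regard every continuous function on $\Theta\times\cX$ as an element of $\cA$: the function $\theta\mapsto\theta(z)$ acts as $U_z$, and functions of $x$ act by multiplication. Functions of $\theta$ alone are central. Let $1_x$ be the projection on the fibre over $x$. For fixed $x,y$ the functional
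$$
\varphi\mapsto\tau\big(\varphi\,1_xe^{-TH/2}1_ye^{-TH/2}1_x\big)
$$
on $C(\Theta)$ is positive. Hence there is a random triple $(\theta,\x,\y)$ such that
\begin{equation}\label{eq:triple}
E\big[\Phi(\theta,\x)\Psi(\theta,\y)\big]=\tau\big(\Phi e^{-TH/2}\Psi e^{-TH/2}\big)/Z_T
\end{equation}
for all continuous $\Phi,\Psi$. The law of $(\x,\y)$ is
$$
\rho(x,y)=\frac1{Z_T}\sum_{\ty\ {\rm over}\ y}p_{T/2}(\tx,\ty)^2=\rho(y,x).
$$
This is the law of $(S(0),S(T/2))$ under $Q$, and we identify the two pairs. Both $(\theta,\x)$ and $(\theta,\y)$ have the continuous density
\begin{equation}\label{eq:q}
q(\theta,x)=\frac1{Z_T}\sum_{z\in L}\overline{\theta(z)}\,p_T(z\tx,\tx)\le\frac{P_x(S(T)=x)}{Z_T},
\end{equation}
and $E\Phi(\theta,\x)=\omega(\Phi)$. Since $e^{-TH}\ge e^{-T\|H\|}$, this density is strictly positive.

For an edge $\{x,x'\}$ let $W\in\cA$ be the partial isometry which carries the fibre over $x'$ to the fibre over $x$ along the lifted edges. Then
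\begin{equation}\label{eq:edge}
H=\frac12\sum_{\{x,x'\}}(1_x+1_{x'}-W-W^*),\qquad W+W^*\le\varphi1_x+\varphi^{-1}1_{x'}
\end{equation}
for every strictly positive $\varphi\in C(\Theta)$. The inequality follows by expanding $A^*A\ge0$ for $A=\varphi^{1/2}1_x-\varphi^{-1/2}W$.

\begin{lem}\label{lem:Z}
We have $Z_T\ge N^N\exp\{-CNT/M\}$ and $\omega(H)\le CN/M$.
\end{lem}

\begin{proof}
Let $r=\lceil\sqrt M\,\rceil$, and assign to each $r$-cell $B$ a set of $m=|B|$ walkers. The number of assignments is $N!/\prod_B|B|!\ge N^N(CM)^{-N}$. Start the walkers assigned to $B$ from a central site of $B$. Let $p^B_t$ be the transition probability of these $m$ walkers, killed when one of them leaves $B$, and lifted to the covering defined like $\tX$ for these walkers only.

Let $Y$ be the set of points which can be reached from the starting point $\tx$, inside $B$, when each walker makes at most $10T$ jumps. By Lemma \ref{lem:braid} (iii),
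$$
\log|Y|\le m\log m+Cm^{k+1}\log T\le CmT/M .
$$
One walker stays in $B$ up to time $T/2$ with probability at least $e^{-CT/M}$. It makes more than $10T$ jumps with probability at most $e^{-10T}$. By symmetry and the Cauchy--Schwarz inequality,
$$
p^B_T(\tx,\tx)=\sum_{\ty}p^B_{T/2}(\tx,\ty)^2\ge\frac1{|Y|}\Big(\sum_{\ty\in Y}p^B_{T/2}(\tx,\ty)\Big)^2\ge e^{-CmT/M}.
$$
Walkers in different cells are drawn in disjoint open rectangles, so the whole braid is a product of homomorphic images of the braids of the cells. Hence $\cU$ holds if each of the latter lies in $\gamma_{k+1}$. Multiplying over cells and summing over assignments gives the first claim.

The function $t\mapsto\log\tau(e^{-tH})$ is convex, with derivative $-\omega(H)$ at $T$. Therefore $T\omega(H)\le\log(N^N/Z_T)$.
\end{proof}

\begin{lem}\label{lem:dir}
We have
$$
\sum_x\cD\big(\sqrt{\rho(x,\cdot)}\,\big)\le CN/M,\qquad
\int_\Theta\cD\big(\sqrt{q(\theta,\cdot)}\,\big)\,d\theta\le CN/M .
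$$
\end{lem}

\begin{proof}
Both quantities are at most $2\omega(H)$. For the first, put $\psi_x=p_{T/2}(\tx,\cdot)$, so that $Z_T\rho(x,y)=\|1_y\psi_x\|^2$. The triangle inequality gives $Z_T\cD(\sqrt{\rho(x,\cdot)})\le2\langle\psi_x,H\psi_x\rangle$, and the sum of the right side over $x$ is $2\tau(He^{-TH})$. For the second, use (\ref{eq:edge}) with $\varphi=\sqrt{q(\cdot,x')/q(\cdot,x)}$. This gives $\omega(W+W^*)\le2\int\sqrt{q(\theta,x)q(\theta,x')}\,d\theta$.
\end{proof}

\begin{lem}\label{lem:conv}
{\rm (i)} For every function $f$ on $\cX$ and $t\in[0,T]$,
$$
E|f(S(t))-f(S(0))|^2\le E|f(\y)-f(\x)|^2 .
$$
{\rm (ii)} For every continuous function $\Phi$ on $\Theta\times\cX$,
$$
E|\Phi(\theta,\y)-\Phi(\theta,\x)|^2\le\frac T4\,E\sum_{x'\sim\x}|\Phi(\theta,x')-\Phi(\theta,\x)|^2 .
$$
\end{lem}

\begin{proof}
We may assume that the functions are real. Put $F(t)=\tau(\Phi e^{-tH}\Phi e^{-(T-t)H})$ and $D=[H,\Phi]$. Then $F(t)=F(T-t)$, and
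$$
F''(t)=\tau(De^{-tH}D^*e^{-(T-t)H})\ge0 .
$$
So $F$ is smallest at $T/2$. For $\Phi=f$ the left side of (i) is $2(F(0)-F(t))/Z_T$, which proves (i).

The left side of (ii) is $2(F(0)-F(T/2))/Z_T$. By convexity this is at most $-TF'(0)/Z_T=(T/2)\,\omega([\Phi,D])$. Writing $d=\Phi(\cdot,x)-\Phi(\cdot,x')$, we have by (\ref{eq:edge})
$$
[\Phi,D]=\frac12\sum_{\{x,x'\}}d^2(W+W^*)\le\frac12\sum_{\{x,x'\}}d^2(1_x+1_{x'}).
$$
This proves (ii).
\end{proof}

Applying (ii) to the coordinate functions we obtain
\begin{equation}\label{eq:crude}
E|\x_i-\y_i|^2\le T,\qquad i=1,\dots,N .
\end{equation}

\subsection{Proof of Theorem \ref{thm:cage}}

For a configuration $x$ and $B\subset V$, let $m_B=m_B(x)$ be the number of walkers in $B$. For a site $v$, let $m_v$ be the number of walkers at $v$, and $m_v^+$ the number within distance $2$ of $v$. We first show that the phases of walkers on a common site are close to $1$.

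\begin{lem}\label{lem:hardy}
We have
$$
E\sum_{v\in V}\sum_{I\ {\rm at}\ v}(m_v^+)^{-k}\,|1-\theta(z_I)|^2\le CN/M ,
$$
where the inner sum is over the tuples all of whose walkers are at $v$ in $\x$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Z} it is enough to prove that for $\psi\in\ell^2(\tX)$
\begin{equation}\label{eq:hardy}
\sum_{\tx\in\tX}\sum_v\sum_{I\ {\rm at}\ v}m_v^+(x)^{-k}\,|\psi(z_I\tx)-\psi(\tx)|^2\le C\langle\psi,H\psi\rangle .
\end{equation}
Let the walkers of $I=\{i_0<\dots<i_k\}$ be at $v$. If $v$ is on the boundary of $V$, first move them one at a time to a fixed interior site at distance $1$.

For $1\le a\le k$ define a closed path $\beta_a$ as follows. The walker $i_0$ moves only horizontally, the walker $i_a$ moves only vertically, and all others are at rest. The pair $(s_1,s_2)$ of the two displacements goes from $(0,0)$ to $(1,0)$, once around the boundary of $[-1,1]^2$, and back to $(0,0)$. The relative position of the two walkers is $(o+s_1,o-s_2)$ with $o=o_{i_0}-o_{i_a}$ and $|o|<1$. With the right orientation it winds once around the origin. The relative position of any other pair stays on a line which avoids the origin, so its winding number is zero.

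Now run through the commutator $[\cdots[\beta_1,\beta_2],\dots,\beta_k]$, and finally undo the preliminary moves. This closed path lifts to a path from $\tx$ to $z_I\tx$ with at most $C$ steps. After $s$ steps, the displacement of the walker $i_a$ depends only on $(v,s,a)$ and has norm at most $2$.

Bound each term of (\ref{eq:hardy}) by the Cauchy--Schwarz inequality along this path. It remains to bound the total weight of the paths which use a given oriented edge of $\tX$. Suppose that this edge starts over $y$ and moves the walker $i$. There are at most $C$ choices for the site $v$ and the step $s$. Given $v,s$ and $I$, the point $\tx$ is determined, and $m_v^+(x)=m_v^+(y)$. The tuple $I$ contains $i$, and its walkers are within distance $2$ of $v$ in $y$. So there are at most $m_v^+(y)^k$ choices for $I$, and the total weight is at most $C$.
\end{proof}

The next lemma says that the walkers on one site are a fair sample of the walkers in a cell.

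\begin{lem}\label{lem:sample}
Let $Y$ be either $\theta$ or $\y$, and let $2\le d\le k+1$. For each set $I$ of $d$ labels let $b_I\in[0,1]$ be a measurable function of $Y$. For $B\subset V$ let $\bar b_B$ be the average of $b_I$ over the $d$-subsets of the walkers which are in $B$ in $\x$, with $\bar b_B=0$ if $m_B<d$. Then
$$
\Big|E\sum_vm_v\bar b_v-E\sum_Bh_Bm_B\bar b_B\Big|\le CNr/\sqrt M .
$$
Here $B$ runs over the $r$-cells, and $h_B$ is the probability of at least $d-1$ successes in $m_B-1$ independent trials with success probability $1/|B|$. If $\delta\le1$ and $m_B\ge\delta r^2\ge2d$, then $h_B\ge c\delta^{d-1}$.
\end{lem}

\begin{proof}
Condition on $Y$ and on the cell of every walker in $\x$. Let $p$ be the conditional law of $\x$. It lives on a product of intervals with at most $2r$ points each. Let $u$ be the uniform law on this product, and ${\rm Ent}(p|u)$ the relative entropy. The logarithmic Sobolev inequality for an interval, together with its product property \cite{DS96}, gives ${\rm Ent}(p|u)\le Cr^2\cD(\sqrt p)$, where only edges inside the product are counted. By Lemma \ref{lem:dir} and the symmetry of $\rho$,
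$$
E\,{\rm Ent}(p|u)\le CNr^2/M .
$$

Put $F=\sum_vm_v\bar b_v$. Adding one walker to a site changes $m_v\bar b_v$ by at most $d+1$. Indeed this is clear if $m_v<d$, and otherwise the new subsets form a fraction $d/(m_v+1)$ of all subsets. So moving one walker changes $F$ by at most $C$. Marton's inequality for product measures \cite{Mar86} then gives
$$
|p(F)-u(F)|\le C\sqrt{N\,{\rm Ent}(p|u)} .
$$
Under $u$, and given $m_v$, the walkers at a site $v\in B$ form a uniformly chosen subset of the walkers in $B$. Hence $u(F)=\sum_Bh_Bm_B\bar b_B$. Taking expectations proves the first claim.

For the second, bound $h_B$ from below by the probability of exactly $d-1$ successes in $\lceil\delta r^2\rceil-1$ trials, and use $r^2\le|B|\le4r^2$.
\end{proof}

Fix $\delta,\eps\in(0,1/2]$, and put $r=\lceil\eps\sqrt M\,\rceil$. From now on $o(1)$ denotes a quantity which tends to zero as $T\to\infty$ with the other parameters fixed. Call an $r$-cell {\it full} if $m_B\ge\delta r^2$. The cells which are not full contain at most $\delta N$ walkers. For a tuple $I$ put
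$$
w_I(x)=m_B\Big/\binom{m_B}{k+1}
$$
if all the walkers of $I$ are in one full cell $B$, and put $w_I(x)=0$ otherwise. Then
\begin{equation}\label{eq:w}
\sum_Iw_I\ge(1-\delta)N,\qquad \lambda w_I\le1,\qquad\mbox{where}\quad\lambda=c(\delta\eps^2M)^k .
\end{equation}
We also put $b_I(\theta)=\min\{1,\sqrt M\,|1-\theta(z_I)|^2\}$.

\begin{lem}\label{lem:near}
We have $E\sum_Iw_I(\x)b_I(\theta)\le C\delta^{-k}(\eps+o(1))N$.
\end{lem}

\begin{proof}
Let $\delta'=M^{-1/(2k+2)}$. The sites with $m_v<\delta'm_v^+$ carry at most $25\delta'N$ walkers. At any other site with $m_v\ge k+1$ we have $m_v/\binom{m_v}{k+1}\le C(\delta'm_v^+)^{-k}$. By Lemma \ref{lem:hardy},
$$
E\sum_vm_v\bar b_v\le25\delta'N+C(\delta')^{-k}\sqrt M\,N/M\le C\delta'N .
$$
Now apply Lemma \ref{lem:sample} with $Y=\theta$ and $d=k+1$, and keep only the full cells.
\end{proof}

For a family $\cF$ of tuples we put
$$
\Psi_\cF(\theta,x)=\lambda\sum_{I\in\cF}w_I(x)\Big\{\frac{\log M}4\big(1-b_I(\theta)\big)-1\Big\}.
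$$
When $\log M\ge8$,
\begin{equation}\label{eq:Psi1}
\Psi_\cF\ge\frac{\lambda\log M}8\Big(\sum_{I\in\cF}w_I-2\sum_Iw_Ib_I\Big).
\end{equation}
Let $\vartheta$ be a random character for which the values $\vartheta(z_I)$, $I\in\cF$, are independent and uniform on the unit circle. Then for every $x$
\begin{equation}\label{eq:Psi2}
E\exp\Psi_\cF(\vartheta,x)\le1 .
\end{equation}
Indeed $b_I(\vartheta)<1$ has probability at most $M^{-1/4}$. So for $s=\lambda w_I\in[0,1]$,
$$
E\,M^{s(1-b_I)/4}\le1+M^{-1/4}(M^{s/4}-1)\le1+s\le e^s .
$$

We next show that the phases of distant walkers are nearly uniform. Fix an integer $1\le\ell\le T$. For $j\in\Z$ put $\chi_j(s)=\cos(\pi(s-j\ell)/(2\ell))$ if $|s-j\ell|<\ell$, and $\chi_j(s)=0$ otherwise. For $a\in(\Z^2)^N$ let $\chi_a(x)$ be the product of these functions over the $2N$ coordinates of $a$ and $x$. It is supported on
$$
\Omega_a=\{x\in\cX:\ |x_i-\ell a_i|<\ell\ \mbox{for all }i\}.
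$$
We discard those $a$ for which $\Omega_a$ is empty. Each $x$ belongs to at most $4^N$ of the sets $\Omega_a$, and
\begin{equation}\label{eq:chi}
\sum_a\chi_a^2=1,\qquad\sum_a(\chi_a(x)-\chi_a(x'))^2\le C/\ell^2\quad\mbox{for }x\sim x'.
\end{equation}

Let $\cF(a)$ be the family of tuples which are the union of two nonempty sets $I_1,I_2$ with the following property: in one of the two coordinate directions, $a_j-a_i\ge2$ for all $i\in I_1$ and $j\in I_2$. We make two observations.
\begin{itemize}
\item[(a)] If $I\in\cF(a)$, then a fixed line separates $I_1$ from $I_2$ as long as the configuration stays in $\Omega_a$.
\item[(b)] If $x\in\Omega_a$ and $|x_i-x_j|\ge(k+2)\ell$ for some $i,j\in I$, then $I\in\cF(a)$. For then $|a_i-a_j|>k$, while $I$ has only $k+1$ elements.
\end{itemize}
For $\alpha=(\alpha_I)_{I\in\cF(a)}$ with $\alpha_I\in\R/2\pi\Z$, define the character
$$
\sigma_\alpha=\exp\Big\{\sqrt{-1}\sum_{I\in\cF(a)}\alpha_I\mu_I\Big\}.
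$$
Let $d\alpha$ be the uniform probability measure. By Lemma \ref{lem:braid} (i), for every fixed $\theta$ the values $(\theta\sigma_\alpha)(z_I)$, $I\in\cF(a)$, are independent and uniform under $d\alpha$.

\begin{lem}\label{lem:far}
Let $(\theta,\x')$ have the density $q$. Given this pair, choose $a$ with probability $\chi_a(\x')^2$. Let $\Phi_a$ be real continuous functions on $\Theta$ such that
$\int\exp\Phi_a(\theta\sigma_\alpha)\,d\alpha\le1$ for all $\theta$ and $a$. Then
$$
E\,\Phi_a(\theta)\le CN(1+T/\ell^2).
$$
\end{lem}

\begin{proof}
The left side is $\omega(\Phi)$, where $\Phi=\sum_a\chi_a^2\Phi_a$. The operator $\sum_a\chi_aH\chi_a-H$ has zero diagonal. Its entry at a pair of neighbours is $\frac14\sum_a(\chi_a(x)-\chi_a(x'))^2$. Each point has at most $4N$ neighbours, so by (\ref{eq:chi}) its norm is at most $CN/\ell^2$.

Let $\Pi_a$ be the projection on the fibres over $\Omega_a$, and put $H_a=\Pi_aH\Pi_a$. Since $\Phi_a$ is central,
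$$
-TH+\Phi\le\sum_a\chi_a(-TH_a+\Phi_a)\chi_a+CNT/\ell^2 .
$$
By the monotonicity of $\tau(e^A)$, by (\ref{eq:jensen}), and because $\chi_a^2\le\Pi_a$,
\begin{equation}\label{eq:loc}
\tau(e^{-TH+\Phi})\le e^{CNT/\ell^2}\sum_a\tau\big(e^{\Phi_a}\Pi_ae^{-TH_a}\big).
\end{equation}

The functional $\varphi\mapsto\tau(\varphi\,\Pi_ae^{-TH_a})$ is a positive measure on $\Theta$. The operator $\Pi_ae^{-TH_a}$ is the semigroup of the lifted walk killed on leaving $\Omega_a$. So the integral of $\theta(z)$ against this measure is the total weight of the closed paths which stay in $\Omega_a$ and have class $z^{-1}$. By (a) and Lemma \ref{lem:braid} (ii), this weight is zero unless $\sigma_\alpha(z)=1$ for all $\alpha$. The measure is therefore invariant under multiplication by every $\sigma_\alpha$. Averaging over $\alpha$ and using the hypothesis, we get
$$
\tau\big(e^{\Phi_a}\Pi_ae^{-TH_a}\big)\le\tau\big(\Pi_ae^{-TH_a}\big)=\sum_xP_x(\cU,\ S\mbox{ stays in }\Omega_a).
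$$
The sum of the right side over $a$ is at most $4^NZ_T$. The lemma follows from (\ref{eq:loc}) and (\ref{eq:PB}).
\end{proof}

Lemmas \ref{lem:near} and \ref{lem:far} together imply that two configurations with the same phases have nearly the same neighbours.

\begin{lem}\label{lem:key}
For every $\eta>0$ and every sufficiently small $\eps>0$ there are $K$ and $T_0$ such that the following holds for $T\ge T_0$ and $r=\lceil\eps\sqrt M\,\rceil$. Let $(\theta,\x,\x')$ be any random triple such that $(\theta,\x)$ and $(\theta,\x')$ both have the density $q$, and such that $E\sum_i|\x_i-\x'_i|\le NT^2$. For an $r$-cell $B$, consider the pairs $i\ne j$ with $\x_i,\x_j\in B$. Let $f_B$ be the fraction of these pairs for which $|\x'_i-\x'_j|>K\sqrt M$, with $f_B=0$ if there are no pairs. Then
$$
E\sum_Bm_B(\x)f_B\le\eta N .
$$
\end{lem}

\begin{proof}
Put $\ell=\lceil K\sqrt M/(k+3)\rceil$, so that $(k+2)\ell\le K\sqrt M$ for large $T$. Given the triple, choose $a$ with probability $\chi_a(\x')^2$. Put
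$$
\nu(x|a)=\prod_{i=1}^Nc_0(1+|x_i-\ell a_i|)^{-3},\qquad
\Phi_a(\theta)=\log\sum_{x\in\cX}\nu(x|a)\exp\Psi_{\cF(a)}(\theta,x),
$$
where $c_0\sum_{v\in\Z^2}(1+|v|)^{-3}=1$. By (\ref{eq:Psi2}), the functions $\Phi_a$ satisfy the hypothesis of Lemma \ref{lem:far}.

Keeping only the term $x=\x$, we have $\Psi_{\cF(a)}(\theta,\x)\le\Phi_a(\theta)-\log\nu(\x|a)$. Also $|\x_i-\ell a_i|\le\ell+|\x_i-\x_i'|$, so the concavity of the logarithm gives $-E\log\nu(\x|a)\le CN\log T$. Hence
$$
E\,\Psi_{\cF(a)}(\theta,\x)\le CN(T/\ell^2+\log T)\le CN(K^{-2}M^k+1)\log T .
$$
We have $\log T\le C\log M$. So (\ref{eq:w}), (\ref{eq:Psi1}) and Lemma \ref{lem:near} give
$$
\frac1NE\sum_{I\in\cF(a)}w_I(\x)\le C\delta^{-k}\eps+C(\delta\eps^2)^{-k}K^{-2}+o(1).
$$

A uniformly chosen pair from a uniformly chosen tuple of a cell is a uniformly chosen pair of that cell. By (b), for a full cell $f_B$ is therefore at most the fraction of its tuples which belong to $\cF(a)$. Thus
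$$
\sum_Bm_Bf_B\le\delta N+\sum_{I\in\cF(a)}w_I(\x).
$$
Choose first $\delta$, then $\eps$, then $K$, and finally $T_0$.
\end{proof}

For the lower bounds on distances we use the following lemma.

\begin{lem}\label{lem:spread}
Let $1\le r\le n$. For each $i$ let $A_i\subset V$ be a set which depends only on $\x$, on $(\y_j)_{j\ne i}$ and on independent randomness. If $|A_i\cap B|\le\alpha|B|$ for every $r$-cell $B$, then
$$
Q(\y_\iota\in A_\iota)\le2\alpha+Cr^2/M .
$$
In particular, if each $A_i$ is contained in a ball of radius $\sqrt M/K$ with $K\ge1$, this probability is at most $C/K+o(1)$.
\end{lem}

\begin{proof}
Fix $x$, $(y_j)_{j\ne i}$ and the independent randomness, and regard $\varphi=\sqrt{\rho(x,y)}$ as a function of $y_i$. Let $\bar\varphi$ be its mean over $B$. The Poincar\'e inequality in $B$ gives
$$
\sum_{A_i\cap B}\varphi^2\le2\alpha|B|\bar\varphi^2+2\sum_B(\varphi-\bar\varphi)^2\le2\alpha\sum_B\varphi^2+Cr^2\sum_{\{v,v'\}\subset B,\ v\sim v'}(\varphi(v)-\varphi(v'))^2 .
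$$
Sum over the cells and the fixed variables, average over $i$, and use Lemma \ref{lem:dir}. For the last claim take $r=\lceil\sqrt{M/K}\,\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cage}]
(i) The lower bound follows from Lemma \ref{lem:Z} and $Z_T^0\le N^N$. For the upper bound let $\cF$ consist of all tuples, and let $\delta=1/2$. By Lemma \ref{lem:near} we can fix $\eps$, depending only on $k$, so that $E\sum_Iw_Ib_I\le N/8$ for large $T$. Then (\ref{eq:w}) and (\ref{eq:Psi1}) give
$$
E\,\Psi_\cF(\theta,\x)\ge cNM^k\log M\ge cNT/M .
$$
By Lemma \ref{lem:braid} (i) the values $\theta(z_I)$ are independent and uniform under $d\theta$. So (\ref{eq:q}) and (\ref{eq:Psi2}) give $E\exp\Psi_\cF(\theta,\x)\le Z_T^0/Z_T$. Jensen's inequality completes the proof of (i).

(ii) Apply Lemma \ref{lem:sample} with $d=2$, $b_I=1$, $r=3$ and $\delta=1/2$. At least $N/2$ walkers are in cells with $m_B\ge r^2/2$, so $Q(\cC)\ge c-C/\sqrt M$. This proves the first claim, and it remains to bound unconditional probabilities.

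Apply Lemma \ref{lem:sample} with $Y=\y$, $d=2$ and $r=\lceil\eps\sqrt M\,\rceil$, taking for $b_{\{i,j\}}$ the indicator of $|\y_i-\y_j|>K\sqrt M$. By (\ref{eq:crude}), Lemma \ref{lem:key} applies to $(\theta,\x,\y)$. We obtain
$$
Q\big(\cC,\ |\y_\iota-\y_\kappa|>K\sqrt M\,\big)\le\frac1NE\sum_Bm_Bf_B+C\eps+o(1)\le\eta+C\eps+o(1).
$$
Here $\eta$ and $\eps$ can be taken arbitrarily small, at the price of increasing $K$. Finally apply Lemma \ref{lem:spread}, with the ball centred at the position in $\y$ of the chosen companion of $i$, and with $A_i$ empty if there is none. This gives
$$
Q\big(\cC,\ |\y_\iota-\y_\kappa|<\sqrt M/K\big)\le C/K+o(1),
$$
and (ii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

\begin{proof}[Proof of (i)]
Let $\nu(x)=P_x(\cU)/Z_T$ be the law of $S(0)$. By Lemma \ref{lem:Z}, the relative entropy of $Q$ with respect to $\sum_x\nu(x)P_x$ is
$$
-\sum_x\nu(x)\log P_x(\cU)\le\log(N^N/Z_T)\le CNT/M .
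$$
Consider $\lfloor T/t\rfloor$ consecutive time intervals of length $t$. We use the chain rule, the convexity of relative entropy and the shift invariance of $Q$. They show that the mean relative entropy of the path on $[0,t]$, given $S(0)$, with respect to $P_{S(0)}$ is at most $CNt/M$. Since $P_x$ is a product measure, the same quantity for the single walker $\iota$ is at most $Ct/M$. By Pinsker's inequality, the law of $(S_\iota(s))_{s\le t}$ is within $C\sqrt{t/M}$ in total variation of the law of an unconditioned walk on $V$ with the same initial distribution.

Choose $u$ and $r$ so that $\sqrt t/u$, $u/r$ and $r/\sqrt M$ tend to zero. Apply Lemma \ref{lem:spread} to the set of sites within distance $u$ of the boundary of $V$. Since $\x$ and $\y$ have the same law, $S_\iota(0)$ belongs to this set with probability at most $Cu/r+Cr^2/M$, which tends to zero. So the unconditioned walk reaches the boundary before time $t$ with vanishing probability. Donsker's theorem completes the proof.
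\end{proof}

\begin{proof}[Proof of (ii)]
The bound (\ref{eq:low}) is Lemma \ref{lem:spread} for the ball centred at $\x_i$.

To prove (\ref{eq:up}) we replace the position of a walker by an average over its neighbours, and then use Lemma \ref{lem:conv}. The neighbours are read from a second configuration $\x'$, which depends only weakly on $\x$. Let $g=\x+T\zeta$, where $\zeta$ is an independent standard Gaussian vector in $\R^{2N}$. Given $(\theta,\x,g)$, choose $\x'$ with probability proportional to
$$
q(\theta,x')\exp\{-\|g-x'\|_2^2/(2T^2)\}.
$$
This is the conditional law of $\x$ given $(\theta,g)$. So $(\theta,g,\x')$ has the same law as $(\theta,g,\x)$. In particular $E|\x_i-\x'_i|\le4T$. Hence Lemma \ref{lem:key} applies with cells formed in $\x'$ and distances measured in $\x$. Fix $\eta$, and take $\eps$, $K$ and $r$ from that lemma.

Let $J_i$ be the set of walkers which are in the same $r$-cell as $i$ in $\x'$, including $i$ itself. Fix one of the two coordinates and $\xi\in\R$. Let $u_j(x)$ be the exponential of $\sqrt{-1}\,\xi$ times this coordinate of $x_j$. Put
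$$
F_i(x)=\frac1{|J_i|}\sum_{j\in J_i}u_j(x),\qquad A_i(\theta,x)=E_x[F_i(x)].
$$
Here $E_x$ is the expectation over $(g,\x')$ when $\theta$ is fixed and $g$ is centred at $x$. The function $A_i$ is continuous. By Jensen's inequality and Lemma \ref{lem:key},
\begin{equation}\label{eq:A1}
E|A_\iota(\theta,\x)-u_\iota(\x)|^2\le\xi^2K^2M+4\eta .
\end{equation}

We now estimate the gradient of $A_i$. Let $x+e$ be a neighbour of $x$, where $e$ is one of the $4N$ signed coordinate vectors. Let $\Lambda_e$ be the density of the law of $g$ centred at $x+e$ with respect to that centred at $x$. Then
$$
A_i(\theta,x+e)-A_i(\theta,x)=E_x\big[(\Lambda_e-1)F_i(x)\big]+E_x\big[\Lambda_e(F_i(x+e)-F_i(x))\big].
$$
The variable $\Lambda_e-1$ has mean zero and variance $e^{1/T^2}-1\le2/T^2$, and it depends on only one coordinate of $g$. For each sign these $2N$ variables are orthogonal. Since $|F_i|\le1$, Bessel's inequality shows that the sum over $e$ of the squared moduli of the first terms is at most $4/T^2$.

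The difference $F_i(x+e)-F_i(x)$ vanishes unless $e$ moves a walker of $J_i$, and then its modulus is at most $|\xi|/|J_i|$. By the Cauchy--Schwarz inequality, the sum of the squared moduli of the second terms is at most $C\xi^2E_x[1/|J_i|]$. The sum $\sum_i1/|J_i|$ is the number of occupied cells, which is at most $N/r^2$. So Lemma \ref{lem:conv} (ii) gives
\begin{equation}\label{eq:A2}
E|A_\iota(\theta,\y)-A_\iota(\theta,\x)|^2\le C/T+CT\xi^2/r^2 .
\end{equation}

The bound (\ref{eq:A1}) also holds with $\y$ in place of $\x$, because the two pairs have the same law. We combine these bounds by the triangle inequality, and use Lemma \ref{lem:conv} (i) and $M\le T/M$. For all $t\in[0,T]$ we obtain
$$
E|u_\iota(S(t))-u_\iota(S(0))|^2\le C\eta+C/T+C(K^2+\eps^{-2})\,\xi^2\,T/M .
$$
For every real random variable $\Delta$ and $s>0$,
$$
Q(|\Delta|\ge2/s)\le\frac1s\int_{-s}^sE(1-\cos\xi\Delta)\,d\xi\le\sup_{|\xi|\le s}E|e^{\sqrt{-1}\xi\Delta}-1|^2 .
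$$
Take for $\Delta$ either coordinate of $S_\iota(t)-S_\iota(0)$, and choose $s$ so that $(K^2+\eps^{-2})s^2T/M=\eta$. Since $\eta$ is arbitrary, (\ref{eq:up}) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wind}]
The subgroup $\gamma_2$ consists of the braids with zero mutual winding numbers. For $k=1$ we have $\sqrt M=(T/\log T)^{1/4}$ and $\sqrt{T/M}=(T\log T)^{1/4}$. So the corollary is Theorem \ref{thm:one} (ii).
\end{proof}

\section{Proof of Lemma \ref{lem:braid}}

Put $L_l=\gamma_l/\gamma_{l+1}$, so that $L=L_k$. Conjugation acts trivially on these groups, so they do not depend on the base point. The commutator makes $\bigoplus_lL_l$ a Lie ring generated by $L_1$. The group $L_1$ is free abelian with a basis $e_{ij}=e_{ji}$, $i\ne j$, and the coordinates of a braid in this basis are its mutual winding numbers. We use the following theorem of Falk and Randell \cite{FR85}; see also Kohno \cite{Koh85}.

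\begin{lem}\label{lem:FR}
Each $L_l$ is free abelian of finite rank. For each fixed $i$, the elements $e_{ij}$, $j\ne i$, freely generate a free Lie subring.
\end{lem}

Call the set of labels occurring in a bracket of generators its {\it support}. Let $L_{l,J}$ be the span of the brackets of $l$ generators with support $J$. Deleting the strand $j$, and putting it back as a constant strand far away, induces an endomorphism $P_j$ of the Lie ring. It kills the generators which involve $j$ and fixes the others. Hence
$$
L_l=\bigoplus_JL_{l,J},
$$
and the projection on $L_{l,J}$ is $\prod_{j\in J}(1-P_j)\prod_{j\notin J}P_j$. In particular, the component of a class in $L_{l,J}$ can be recovered from the subbraid on any set of strands containing $J$.

Two generators with disjoint supports commute, since they can be realized in disjoint discs. The group $L_l$ is spanned by left-normed brackets. Such a bracket vanishes if the support of one of its generators after the first is disjoint from all the earlier ones. Therefore
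\begin{equation}\label{eq:supp}
L_{l,J}=0\qquad\mbox{if }|J|>l+1 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:braid}]
(i) We have $z_I=[\cdots[e_{i_0i_1},e_{i_0i_2}],\dots,e_{i_0i_k}]\in L_{k,I}$. By Lemma \ref{lem:FR} this is a nonzero element of a free abelian group. Let $\mu_I$ be the projection on $L_{k,I}$, followed by a homomorphism to $\Z$ which does not vanish at $z_I$.

(ii) Let $I_1,I_2$ be the two groups. The subbraid on $I$ is the product of a braid in which only $I_1$ moves and a braid in which only $I_2$ moves. These are the images of the subbraids on $I_1$ and on $I_2$ under the homomorphisms which add constant strands on the other side of the line. Deleting strands is a homomorphism, so the latter subbraids lie in the $k$-th terms of their lower central series. Hence the class of the subbraid on $I$ is a combination of brackets with support in $I_1$ or in $I_2$. Its component in $L_{k,I}$ is zero.

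(iii) Suppose that an $m$-strand pure braid lies in $\gamma_l\setminus\gamma_{l+1}$ for some $l\le k$. By (\ref{eq:supp}) its class has a nonzero component whose support is contained in some tuple. The subbraid on this tuple is then not in $\gamma_{l+1}$. So two paths are identified as soon as their restrictions to every tuple are identified. It remains to bound the number of classes for one tuple by $h^C$.

In any configuration the abscissae of the drawn walkers are distinct. By recording the exchanges of abscissae, a path of the tuple defines a word in Artin's generators of the full braid group on $k+1$ strands. One jump produces at most $k$ letters, so the word has length at most $k(k+1)h$. The class of the path is determined by the image of this word in the quotient of the full braid group by the term $\gamma_{k+1}$ of the pure one. This quotient is finitely generated and has a nilpotent subgroup of finite index. Such a group has polynomial growth \cite{Wol68}, which gives the bound $h^C$.
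\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{CD86}
M. E. Cates and J. M. Deutsch, Conjectures on the statistics of ring polymers, {\it J. Physique} {\bf 47} (1986), 2121--2128.

\bibitem{DFW24}
D. Denisov, W. FitzGerald and V. Wachtel, Ordered random walks and the Airy line ensemble, arXiv:2411.17827.

\bibitem{DW10}
D. Denisov and V. Wachtel, Conditional limit theorems for ordered random walks, {\it Electron. J. Probab.} {\bf 15} (2010), 292--322.

\bibitem{DS96}
P. Diaconis and L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains, {\it Ann. Appl. Probab.} {\bf 6} (1996), 695--750.

\bibitem{DLS78}
F. J. Dyson, E. H. Lieb and B. Simon, Phase transitions in quantum spin systems with isotropic and nonisotropic interactions, {\it J. Stat. Phys.} {\bf 18} (1978), 335--383.

\bibitem{Edw67}
S. F. Edwards, Statistical mechanics with topological constraints I, {\it Proc. Phys. Soc.} {\bf 91} (1967), 513--519; II, {\it J. Phys. A} {\bf 1} (1968), 15--28.

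\bibitem{EK08}
P. Eichelsbacher and W. K\"onig, Ordered random walks, {\it Electron. J. Probab.} {\bf 13} (2008), 1307--1336.

\bibitem{FR85}
M. Falk and R. Randell, The lower central series of a fiber-type arrangement, {\it Invent. Math.} {\bf 82} (1985), 77--88.

\bibitem{FR88}
M. Falk and R. Randell, Pure braid groups and products of free groups, {\it Contemp. Math.} {\bf 78} (1988), 217--228.

\bibitem{FHN26}
D. Fedotov, P. H. W. van der Hoek and S. Nechaev, Topological localization in unentangled random braids, arXiv:2611.05721.

\bibitem{Fer04}
F. Ferrari, Topologically linked polymers are anyon systems, arXiv:cond-mat/0401102.

\bibitem{Fis84}
M. E. Fisher, Walks, walls, wetting, and melting, {\it J. Stat. Phys.} {\bf 34} (1984), 667--729.

\bibitem{GPV88}
M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, {\it Commun. Math. Phys.} {\bf 118} (1988), 31--59.

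\bibitem{HP03}
F. Hansen and G. K. Pedersen, Jensen's operator inequality, {\it Bull. London Math. Soc.} {\bf 35} (2003), 553--564; arXiv:math/0204049.

\bibitem{KT03}
M. Katori and H. Tanemura, Functional central limit theorems for vicious walkers, {\it Stoch. Stoch. Rep.} {\bf 75} (2003), 369--390.

\bibitem{Koh85}
T. Kohno, S\'erie de Poincar\'e--Koszul associ\'ee aux groupes de tresses pures, {\it Invent. Math.} {\bf 82} (1985), 57--75.

\bibitem{LW99}
A. Laptev and T. Weidl, Hardy inequalities for magnetic Dirichlet forms, {\it Oper. Theory Adv. Appl.} {\bf 108} (1999), 299--305.

\bibitem{LS13}
D. Lundholm and J. P. Solovej, Hardy and Lieb--Thirring inequalities for anyons, {\it Commun. Math. Phys.} {\bf 322} (2013), 883--908.

\bibitem{Mar86}
K. Marton, A simple proof of the blowing-up lemma, {\it IEEE Trans. Inform. Theory} {\bf 32} (1986), 445--446.

\bibitem{Pap02}
\c{S}. Papadima, The universal finite-type invariant for braids, with integer coefficients, {\it Topology Appl.} {\bf 118} (2002), 169--185.

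\bibitem{SBN15}
P. Serna, G. Bunin and A. Nahum, Topological constraints in directed polymer melts, {\it Phys. Rev. Lett.} {\bf 115} (2015), 228303; arXiv:1507.02305.

\bibitem{Sim83}
B. Simon, Semiclassical analysis of low lying eigenvalues I, {\it Ann. Inst. H. Poincar\'e A} {\bf 38} (1983), 295--308.

\bibitem{Sta96}
T. Stanford, Braid commutators and Vassiliev invariants, {\it Pacific J. Math.} {\bf 174} (1996), 269--276.

\bibitem{Wol68}
J. A. Wolf, Growth of finitely generated solvable groups and curvature of Riemannian manifolds, {\it J. Differential Geom.} {\bf 2} (1968), 421--446.

\end{thebibliography}
\end{document}
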